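\documentclass{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ba}{\setminus}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{sublemma}{}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Delta-matroids, toggles and boundary components of ribbon graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chun, Moffatt, Noble and Rueckriemen showed that the spanning subgraphs of a connected ribbon graph with at most a given number of boundary components form a delta-matroid, as do those with exactly two when the ribbon graph is orientable and has an edge. We replace these sufficient conditions by one that is necessary and sufficient, for every ribbon graph and every set of permitted numbers of boundary components. We also solve their problem of characterising the delta-matroids whose $1$-toggle is a delta-matroid. For exactly two boundary components, essentially one non-orientable family appears. For any exact number greater than two, the only delta-matroids that arise are simple modifications of uniform matroids. Each number has finitely many excluded minors, but the recognition problem is coNP-complete when the number is part of the input.
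\end{abstract}

\maketitle

\section{Overview}

Counting connected components leads from graphs to matroids, and counting boundary components leads from embedded graphs to delta-matroids. The second passage goes back to Bouchet~\cite{ab1,ab2}. In the language of ribbon graphs, his result is that the spanning subgraphs with as few boundary components as possible satisfy the Symmetric Exchange Axiom.

Chun, Moffatt, Noble and Rueckriemen~\cite{CMNR} built a systematic correspondence on this fact, and found that other numbers of boundary components can also be used. Suppose that a ribbon graph $G$ has $k$ connected components. For a set $S$ of non-negative integers, let $D_S(G)$ be the set system formed by the spanning ribbon subgraphs having $k+j$ boundary components for some $j\in S$, and write $D_n(G)$ when $S=\{n\}$. Their theorem~\cite[Section~4.1]{CMNR} is that $D_S(G)$ is a delta-matroid when $S=\{0,1,\ldots,n\}$, and also when $S=\{1\}$ and $G$ is orientable with at least one edge. They gave an example in which $D_1(G)$ is not a delta-matroid, and another in which $D_2(G)$ is not. They also showed that $D_n(G)$ is obtained from $D_0(G)$ by an operation, the $n$-toggle, that applies to any delta-matroid, and they asked for a characterisation of the delta-matroids whose $1$-toggle is a delta-matroid~\cite[Section~4.3]{CMNR}.

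Our aim is to complete this picture. Theorem~\ref{t.main} characterises the pairs $(G,S)$ for which $D_S(G)$ is a delta-matroid. It first reduces the problem to the least member $n$ of $S$, together with a condition on interlaced non-orientable loops at each gap of $S$. For $n=1$ it lists the ribbon graphs. Trivial non-orientable loops and isolated vertices aside, they are the orientable ones and the partial duals of bouquets of non-orientable loops with complete multipartite interlace graphs. For $n\geq2$ it shows that the exchange axiom is very rigid. It holds only when $D_n(G)$ is obtained from a uniform matroid by replacing elements with parity conditions, adding elements that do not affect feasibility, and twisting.

The proofs take place among delta-matroids. Theorem~\ref{t.toggle} answers the question from~\cite{CMNR}: the $1$-toggle is a delta-matroid precisely when the infeasible sets form a delta-matroid, and all examples are assembled from two even delta-matroids. Theorems~\ref{t.strong1} and~\ref{t.strongn} make the answer explicit, for every toggle, in the class of strong delta-matroids. This class contains all even and all binary delta-matroids.

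For $n\geq 2$ our characterisation describes $D_n(G)$, and is not a list of ribbon graphs. There is a reason for this: we prove that testing the exchange axiom for $D_n(G)$ is coNP-complete. For each fixed $n$, on the other hand, failure is always witnessed by a minor with at most $n(n+2)$ edges, and for $n=2$ we list the orientable ribbon graphs.

Several results obtained since~\cite{CMNR} are related to ours. Bonin, Chun and Noble~\cite{BCN} constructed delta-matroids as unions of Higgs lifts, and their requirement that no two consecutive lifts be omitted reappears in our condition on gaps. Funk, Mayhew and Noble~\cite{FMN} counted delta-matroids using the fact that the complement of a stable set in the hypercube is a delta-matroid. This includes the complement of an even delta-matroid. Cheung, Chin, Liu and Vinzant~\cite{CCLV} showed that the distance to the feasible sets, whose level sets are the toggles, is a valuated delta-matroid. We also use the description of strong delta-matroids due to Geelen and Murota~\cite{Mu}, which Ding and Kim~\cite{DK} recently applied to ribbon graphs. We know of no earlier characterisation of when a toggle is a delta-matroid.

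Sections~\ref{s2} and~\ref{s3} collect what we need about delta-matroids and ribbon graphs. In Section~\ref{s4} we state the main theorem, establish the results on toggles, and deduce the theorem from them. Section~\ref{s5} deals with structure, excluded minors and complexity.

\section{Set systems and delta-matroids}\label{s2}

Undefined terms are used as in~\cite{CMNR}. All ground sets are finite, and we often write $e$ for $\{e\}$.

\subsection{The exchange axiom}

We call $\F\subseteq 2^E$ an \emph{exchange family} if it satisfies the following axiom, in which $v=u$ is permitted.

\begin{axiom}[Symmetric Exchange Axiom]
Whenever $X,Y\in\F$ and $u\in X\btu Y$, some $v\in X\btu Y$ has $X\btu\{u,v\}\in\F$.
\end{axiom}

When $\F$ is a non-empty exchange family, $D=(E,\F)$ is a \emph{delta-matroid}, and the members of $\F=\F(D)$ are \emph{feasible}. The subsets of $E$ fall into two \emph{parity classes} according to their size. We call $D$ \emph{even} if $\F$ lies in one parity class, and \emph{odd} otherwise. The \emph{twist} $D*T$ has feasible sets $F\btu T$, for $F\in\F$.

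Sets $X$ and $Y$ are \emph{neighbours} if $|X\btu Y|=1$. A \emph{cube} is a family $[Z;R]:=\{Z\btu A\mid A\subseteq R\}$, where $Z,R\subseteq E$. Clearly, exchange families are preserved by twisting and by intersection with a cube. For any $\F\subseteq 2^E$ and $Z\subseteq E$, put
\begin{align*}
\partial_\F(Z)&:=\{e\in E\mid \text{exactly one of $Z$ and $Z\btu e$ is in $\F$}\},\\
K_\F(Z)&:=[Z;E-\partial_\F(Z)].
\end{align*}
We call $Z$ a \emph{border set} of $\F$ if $\partial_\F(Z)\neq\emptyset$. These notions are unchanged when $\F$ is replaced by $2^E-\F$. We will mostly use the axiom in the following routine reformulation.

\begin{lemma}\label{l.cube}
A family $\F$ is an exchange family if and only if $K_\F(Z)\cap\F=\emptyset$ for every border set $Z\notin\F$.
\end{lemma}
\begin{proof}
Suppose that $\F$ is an exchange family, and let $Z\notin\F$, $u\in\partial_\F(Z)$ and $Y\in\F$. We must show that $Z\btu Y$ meets $\partial_\F(Z)$, so we may assume that $u\notin Z\btu Y$. Then $X=Z\btu u$ is in $\F$ and $u\in X\btu Y$. Take $v$ as in the axiom. Since $Z\notin\F$, we have $v\neq u$. Hence $v\in Z\btu Y$ and $Z\btu v\in\F$, as required.

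Conversely, let $X,Y\in\F$ and $u\in X\btu Y$, and put $Z=X\btu u$. If $Z\in\F$, take $v=u$. Otherwise $Z$ is a border set, so $Y\notin K_\F(Z)$, and we may take any $v\in(Z\btu Y)\cap\partial_\F(Z)$.
\end{proof}

\begin{lemma}[Bouchet~\cite{ab2}]\label{l.odd}
An odd delta-matroid has two feasible sets that are neighbours.
\end{lemma}

\begin{theorem}[Duchamp, see~\cite{BC,BS}]\label{t.sum}
If $(E,\F)$ and $(E,\F')$ are delta-matroids, then so is their \emph{sum} $(E,\{F\btu F'\mid F\in\F,\ F'\in\F'\})$.
\end{theorem}

By summing with $(E,\{\emptyset,\{e\}\})$ and intersecting with $2^{E-e}$, we see that the \emph{projection} $\{F-e\mid F\in\F\}$ of an exchange family is an exchange family.

An element $e$ is \emph{free} in $\F$ if $F\btu e\in\F$ for all $F\in\F$. Let $E^\circ$ be the set of elements that are not free. The \emph{reduction} of $D=(E,\F)$ is $D^\circ:=(E^\circ,\F\cap 2^{E^\circ})$. A set $X$ is feasible in $D$ exactly when $X\cap E^\circ$ is feasible in $D^\circ$. So $D^\circ$ has no free elements, and a set system is a delta-matroid if and only if its reduction is. Note that $\F$ and $2^E-\F$ have the same free elements.

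\subsection{Distance, spreads and toggles}

For a delta-matroid $D=(E,\F)$, let
\[d(X)=d_D(X):=\min\{|X\btu F|\mid F\in\F\},\]
and let $\mu=\mu(D)$ be the largest value of $d$. The values of $d$ at neighbours differ by at most one, so its values on any cube are consecutive integers. Every $X$ with $d(X)>0$ has a neighbour at which $d$ is smaller.

For a set $S$ of integers, let $\cL_S:=\{X\mid d(X)\in S\}$ and $D_S:=(E,\cL_S)$, and write $\cL_n$ for $\cL_{\{n\}}$. In the terminology of~\cite{CMNR}, $D_{\leq n}:=D_{\{0,\ldots,n\}}$ is the \emph{$n$-spread} of $D$, and $D_{\btu n}:=(E,\cL_n)$ is its \emph{$n$-toggle}. For $n\geq1$, the $n$-toggle of $D$ is the $1$-toggle of $D_{\leq n-1}$.

\begin{proposition}[Chun et al.~\cite{CMNR}]\label{p.spread}
Every spread of a delta-matroid is a delta-matroid.
\end{proposition}

\begin{lemma}\label{l.descent}
If $d(Y)<d(Z)$, then $d(Z\btu v)=d(Z)-1$ for some $v\in Z\btu Y$.
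\end{lemma}
\begin{proof}
In the $(d(Z)-1)$-spread of $D$, the set $Y$ is feasible and $Z$ is an infeasible border set. Apply Lemma~\ref{l.cube}.
\end{proof}

The \emph{minors} of $D$ are obtained by intersecting $\F$ with a cube $[Z;R]$ that meets it, and then discarding the elements outside $R$. Starting from any $X$ in such a cube, repeated use of Lemma~\ref{l.descent} reaches a feasible set of the cube in $d(X)$ steps. This gives the following known fact.

\begin{lemma}\label{l.minor}
The distance function of a minor of $D$ is the restriction of $d_D$ to the corresponding cube.
\end{lemma}

\subsection{Binary and strong delta-matroids}

Let $C$ be a symmetric matrix over $\mathrm{GF}(2)$ indexed by $E$. The sets $X$ for which the principal submatrix $C[X]$ is non-singular, including $X=\emptyset$, form a delta-matroid $D(C)$~\cite{abrep}. Twists of such delta-matroids are \emph{binary}.

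Take a new element $\infty$, and for $X\subseteq E$ let $\widehat X$ be whichever of $X$ and $X\cup\infty$ has even size. The \emph{lift} of $D$ is $(E\cup\infty,\{\widehat F\mid F\in\F\})$, and $D$ is \emph{strong} if its lift is a delta-matroid. By a result of Geelen and Murota~\cite{Mu}, this agrees with the usual definition by simultaneous exchange (see also~\cite{CDFS}). The next lemma collects some standard properties. For its last part, and the matrix used in the proof, compare~\cite{DK}.

\begin{lemma}\label{l.strong}
The following hold.
\begin{enumerate}
\item\label{st1} In a strong delta-matroid, the feasible sets in either parity class form an exchange family.
\item\label{st2} In an odd strong delta-matroid, every feasible set has a feasible neighbour.
\item\label{st3} Twists, reductions and spreads of strong delta-matroids are strong.
\item\label{st4} Binary delta-matroids are strong.
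\end{enumerate}
\end{lemma}
\begin{proof}
For~\eqref{st1}, intersect the lift with $[\emptyset;E]$ or $[\infty;E]$. For~\eqref{st2}, take feasible sets $F$ and $F'$ of opposite parity and apply the axiom to $\widehat F$ and $\widehat{F'}$ with $u=\infty$. The lift is even, so $v\neq\infty$, and $F\btu v$ is feasible.

For~\eqref{st3}, the lift of the reduction is the intersection of the lift with a cube. The map $X\mapsto\widehat X$ respects symmetric differences, so lifting takes twists to twists and sums to sums. The $1$-spread is the sum with $(E,\{X\mid |X|\leq1\})$, whose lift is a twist of the uniform matroid $U_{1,|E|+1}$. Now use Theorem~\ref{t.sum} and induction.

For~\eqref{st4}, let $c$ be the diagonal of $C$, written as a column, and put
\[\widehat C=\begin{pmatrix}C+cc^T&c\\ c^T&0\end{pmatrix},\]
with the last row and column indexed by $\infty$. If the last diagonal entry is changed to $1$, then its Schur complement is $C$. Hence $\det C[X]=\det\widehat C[X\cup\infty]+\det\widehat C[X]$. Since $\widehat C$ is symmetric with zero diagonal, its principal minors of odd order vanish. So $D(\widehat C)$ is the lift of $D(C)$.
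\end{proof}

\subsection{Inflations}

\begin{definition}
A \emph{block system} on $E$ is a list $E_1,\ldots,E_m$ of disjoint non-empty subsets of $E$, which need not cover $E$. Given a block system, let
\[\pi(X):=\{i\mid |X\cap E_i|\text{ is odd}\}\quad\text{and}\quad h(X):=|\pi(X)|.\]
The \emph{inflation} of a set system $(\{1,\ldots,m\},\mathcal G)$ is $(E,\{X\mid\pi(X)\in\mathcal G\})$.
\end{definition}

Thus the inflation of $U_{t,m}$, where $0\leq t\leq m$, consists of the sets with $h(X)=t$.

\begin{lemma}\label{l.infl}
Fix a block system with $m$ blocks.
\begin{enumerate}
\item\label{in1} The distance from $X$ to the inflation of a non-empty family $\mathcal G$ equals the distance from $\pi(X)$ to $\mathcal G$.
\item\label{in2} The inflation of $U_{t,m}$ is a delta-matroid.
\item\label{in3} If the blocks cover $E$, then the inflation of $D(C)$ is $D(C')$. Here, for $e\in E_i$ and $e'\in E_j$, the $(e,e')$-entry of $C'$ is $1+C_{ii}$ if $i=j$ and $e\neq e'$, and is $C_{ij}$ otherwise.
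\end{enumerate}
\end{lemma}
\begin{proof}
Changing one element of $X$ changes at most one element of $\pi(X)$, and each element of $\{1,\ldots,m\}$ can be changed in this way. This gives~\eqref{in1}.

For~\eqref{in2}, let $\F=\{X\mid h(X)=t\}$ and let $Z\notin\F$ be a border set. If $h(Z)=t+1$, then $\partial_\F(Z)$ is the union of the blocks indexed by $\pi(Z)$, so $h\geq t+1$ on $K_\F(Z)$. Otherwise $h(Z)=t-1$ and $\partial_\F(Z)$ is the union of the other blocks, so $h\leq t-1$ on $K_\F(Z)$. Apply Lemma~\ref{l.cube}.

For~\eqref{in3}, let $P$ be the incidence matrix of blocks against elements, and let $P_X$ consist of its columns indexed by $X$. Then $C'=I+P^T(I+C)P$. The identity $\det(I+MN)=\det(I+NM)$ gives
\[\det C'[X]=\det\big(I+(I+C)P_XP_X^T\big)=\det C[\pi(X)],\]
because $P_XP_X^T$ is diagonal, with ones in the positions indexed by $\pi(X)$.
\end{proof}

\section{Ribbon graphs}\label{s3}

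\subsection{Ribbon graphs and their delta-matroids}

We refer to~\cite{CMNR} for ribbon graphs, their minors, and Chmutov's partial duals $G^A$~\cite{Ch}. For a ribbon graph $G=(V,E)$, we write $v(G)$ for the number of vertices, $k(G)$ for the number of connected components, and $r(G)$ for $v(G)-k(G)$. For $A\subseteq E$, the number of boundary components of $(V,A)$ is $f(A)=f_G(A)$. The sets with $f(A)=k(G)$ are the edge sets of the \emph{spanning quasi-trees}, and they are the feasible sets of $D(G)$.

A \emph{bouquet} is a ribbon graph with one vertex. Two loops are \emph{interlaced} if their ends alternate around a common vertex, and a loop is \emph{trivial} if it is interlaced with no cycle. Suppose that each component of $G$ is a bouquet. The \emph{interlace graph} of $G$ has vertex set $E$, with interlaced loops adjacent. Let $C(G)$ be its adjacency matrix over $\mathrm{GF}(2)$, with a one placed on the diagonal for each non-orientable loop.

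All of the following facts can be found in~\cite[Sections~4 and~5]{CMNR}.

\begin{theorem}[Bouchet~\cite{abrep,ab2}, Chun et al.~\cite{CMNR}]\label{t.known}
Let $G$ be a ribbon graph.
\begin{enumerate}
\item\label{k1} $D(G)$ is a binary delta-matroid, and $d_{D(G)}(A)=f(A)-k(G)$.
\item\label{k2} $D(G^A)=D(G)*A$, $D(G\ba e)=D(G)\ba e$ and $D(G/e)=D(G)/e$.
\item\label{k3} $D(G)$ is even exactly when $G$ is orientable. Its free elements are the trivial non-orientable loops of $G$.
\item\label{k4} If each component of $G$ is a bouquet, then $D(G)=D(C(G))$.
\end{enumerate}
\end{theorem}

Partial duality acts on each component separately and preserves $k(G)$. Hence
\begin{equation}\label{e.pd}
f_{G^A}(X)=f_G(A\btu X)\quad\text{and}\quad v(G^A)=f_G(A).
\end{equation}
So $\mu(G):=\mu(D(G))$ is the largest rank $r(G^A)$ of a partial dual of $G$. We let $G^\circ$ be the result of deleting from $G$ all trivial non-orientable loops, and then all isolated vertices. By Theorem~\ref{t.known}, $D(G^\circ)=D(G)^\circ$.

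\subsection{Loops and bundles}

Call two non-loop edges of $G$ equivalent if they are equal or form an orientable cycle of length two. To see that this is an equivalence relation, orient the two end vertices. Each edge between them either respects these orientations or does not, and two such edges are equivalent exactly when they behave alike. We call the classes \emph{bundles}, and note that at most two bundles join any pair of vertices. The bundles form a block system, and we write $h_G(A)$ for the number of bundles that contain an odd number of edges of $A$.

The next lemma follows by inspecting ribbon graphs with at most two edges.

\begin{lemma}\label{l.small}
Let $e$ and $e'$ be distinct edges of $G$.
\begin{enumerate}
\item $f(\{e\})-v(G)$ is $-1$, $0$ or $1$, according as $e$ is a non-loop edge, a non-orientable loop or an orientable loop.
\item If both are non-orientable loops, then $f(\{e,e'\})=v(G)+1$ if and only if they are interlaced.
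\item If neither is a loop, then $f(\{e,e'\})=v(G)$ if and only if they lie in the same bundle.
\end{enumerate}
\end{lemma}

\section{Delta-matroids from boundary components}\label{s4}

\subsection{The characterisation}

For a ribbon graph $G=(V,E)$ and a set $S$ of integers, let
\[\F_S(G):=\{A\subseteq E\mid f(A)-k(G)\in S\}\quad\text{and}\quad D_S(G):=(E,\F_S(G)).\]
As before, we abbreviate the subscript $\{n\}$ to $n$. By Theorem~\ref{t.known}, $D_S(G)=D(G)_S$. The values taken by $f(A)-k(G)$ are $0,1,\ldots,\mu(G)$, so nothing is lost by confining $S$ to this range. A \emph{gap} of $S$ is an integer $j\notin S$ with $\min S<j<\max S$. Since $D_0(G)$ is always a delta-matroid, the following theorem covers every case.

\begin{theorem}\label{t.main}
Let $G=(V,E)$ be a ribbon graph.
\begin{enumerate}
\item\label{m1} Let $S$ be a non-empty subset of $\{0,\ldots,\mu(G)\}$ with least member $n$. Then $D_S(G)$ is a delta-matroid if and only if $D_n(G)$ is a delta-matroid and, for every gap $j$ of $S$,
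\begin{enumerate}
\item $j+1\in S$, and
\item no partial dual of $G$ with $k(G)+j$ vertices has two interlaced non-orientable loops.
\end{enumerate}
\item\label{m2} Suppose that $\mu(G)\geq1$. Then $D_1(G)$ is a delta-matroid if and only if
\begin{enumerate}
\item $G^\circ$ is orientable, or
\item $G^\circ$ is a partial dual of a bouquet whose loops are all non-orientable and whose interlace graph is complete multipartite.
\end{enumerate}
\item\label{m3} Suppose that $2\leq n\leq\mu(G)$. Then $D_n(G)$ is a delta-matroid if and only if it is a twist of an inflation of a uniform matroid. This happens if and only if $G$ has a partial dual $H$ with
\[\F_n(H)=\{A\subseteq E\mid h_H(A)=r(H)-n\}.\]
\end{enumerate}
\end{theorem}

The theorem of~\cite{CMNR} is contained in the cases $S=\{0,\ldots,n\}$ and (2a). The next two examples give further delta-matroids.

\begin{example}
Partial duals of an orientable ribbon graph $G$ are orientable. So $D_S(G)$ is a delta-matroid for every $S\subseteq\{0,\ldots,\mu(G)\}$ that contains $0$ or $1$ and has no two consecutive gaps.
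\end{example}

\begin{example}
Let $W_1,\ldots,W_m$, with $m\geq2$, be non-empty words in which no letter occurs more than once overall, and let $\overline{W_i}$ be the reverse of $W_i$. Attach non-orientable loops to one vertex in the cyclic order $W_1\cdots W_m\overline{W_1}\cdots\overline{W_m}$. Two loops are interlaced exactly when they come from different words. The resulting bouquet $G$ is non-orientable and has no trivial loops, and $D_1(G)$ is a delta-matroid.
\end{example}

We prove Theorem~\ref{t.main} in Section~\ref{s4.5}, after establishing its counterparts for delta-matroids.

\subsection{Unions of toggles}

A \emph{$j$-corner} of a delta-matroid is a set $Z$ for which there are distinct elements $a$ and $b$ with
\[d(Z)=d(Z\btu a)=d(Z\btu b)=j\quad\text{and}\quad d(Z\btu\{a,b\})=j+1.\]

\begin{theorem}\label{t.union}
Let $D$ be a delta-matroid, and let $S$ be a non-empty subset of $\{0,\ldots,\mu(D)\}$ with least member $n$. Then $D_S$ is a delta-matroid if and only if $D_{\btu n}$ is a delta-matroid and, for every gap $j$ of $S$, we have $j+1\in S$ and $D$ has no $j$-corner.
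\end{theorem}
\begin{proof}
Suppose that $D_S$ is a delta-matroid and that $j$ and $j+1$ are both gaps. Choose $X,Y\in\cL_S$ with $d(X)<j$ and $d(Y)>j+1$, and with $|X\btu Y|$ as small as possible. The axiom gives $X'\in\cL_S$ that is closer to $Y$ and has $d(X')\leq d(X)+2\leq j+1$. Then $d(X')<j$, a contradiction. So we may assume that $S$ has no two consecutive gaps.

Write $\partial$ and $K$ for $\partial_{\cL_S}$ and $K_{\cL_S}$, and call a border set $Z\notin\cL_S$ \emph{good} if $K(Z)$ misses $\cL_S$. By Lemma~\ref{l.cube}, we must decide when all these sets are good. There are three possibilities for $d(Z)$.

If $d(Z)=\max S+1$, then $Z$ is good by Lemma~\ref{l.descent}.

If $d(Z)=n-1$, then $\partial(Z)=\partial_{\cL_n}(Z)$. The values of $d$ on $K(Z)$ are consecutive and include $n-1$, so $K(Z)$ misses $\cL_S$ if and only if it misses $\cL_n$. Thus this case depends only on $n$. Comparing with $S=\{n\}$, which has no gaps, we see that all border sets with $d(Z)=n-1$ are good if and only if $D_{\btu n}$ is a delta-matroid.

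Finally, let $d(Z)=j$ be a gap. Then $j-1$ and $j+1$ are in $S$. Every set with $d(Z)=j$ is therefore a border set, $\partial(Z)=\{e\mid d(Z\btu e)\neq j\}$, and $Z$ is good if and only if $d$ is constant on $K(Z)$. In particular, a $j$-corner is not good. Conversely, suppose that $Z$ is not good, and choose $Y\in K(Z)$ with $d(Y)\neq j$ and $|Y\btu Z|$ as small as possible. Lemma~\ref{l.descent} rules out $d(Y)<j$, so $d(Y)=j+1$. The description of $\partial(Z)$ shows that $Y\btu Z$ contains distinct elements $a$ and $b$. By the choice of $Y$, the set $Y\btu\{a,b\}$ is a $j$-corner.
\end{proof}

\subsection{The $1$-toggle of a delta-matroid}

We now answer the question raised in~\cite{CMNR}. If every set is feasible then the $1$-toggle has no feasible sets, so we exclude this case.

\begin{theorem}\label{t.toggle}
Let $D=(E,\F)$ be a delta-matroid with $\F\neq2^E$. The following are equivalent.
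\begin{enumerate}
\item\label{g1} $D_{\btu1}$ is a delta-matroid.
\item\label{g2} $(E,2^E-\F)$ is a delta-matroid.
\item\label{g3} The parity classes of $E^\circ$ can be labelled $\Pi$ and $\Pi'$ so that
\[\F(D^\circ)=\A\cup(\Pi'-\B),\]
where $\A\subseteq\Pi$ and $\B\subseteq\Pi'$ are the feasible sets of two even delta-matroids, and $\A\cup\B$ contains at least one of any two neighbouring subsets of $E^\circ$.
\end{enumerate}
\end{theorem}

The proof rests on the next lemma, which we will use again in Section~\ref{s4.4}. Regard $\F$ and $2^E-\F$ as the two colour classes of a colouring of $2^E$.

\begin{lemma}\label{l.free}
Suppose that both colour classes are exchange families. If, for some $Z$, the sets $Z$ and $Z\btu e$ are border sets of the same colour, then $e$ is free.
\end{lemma}
\begin{proof}
We drop the subscript $\F$. By Lemma~\ref{l.cube}, applied to both classes, $K(Z)$ is monochromatic for every border set $Z$.

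Call $Z$ \emph{tied} if $Z$ and $Z\btu e$ are border sets of the same colour. If $Z$ is tied, then $Z\btu e$ lies in the monochromatic cube $K(Z)$, so $\partial(Z\btu e)\subseteq\partial(Z)$. By symmetry, these two sets are equal. Hence, for $u\in\partial(Z)$, both $Z\btu u$ and $Z\btu\{u,e\}$ are border sets of the colour opposite to that of $Z$. That is, $Z\btu u$ is tied.

Suppose that $e$ is not free, and take $W$ with $e\in\partial(W)$. Choose a tied set $Z$ with $|Z\btu W|$ as small as possible. By the previous paragraph, $Z\btu W$ misses $\partial(Z)$. Since also $e\notin\partial(Z)$, both $W$ and $W\btu e$ lie in $K(Z)$. But they have different colours, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.toggle}]
Theorem~\ref{t.union} with $S=\{1,\ldots,\mu\}$ shows that~\eqref{g1} and~\eqref{g2} are equivalent. Neither~\eqref{g2} nor~\eqref{g3} is affected by passing to the reduction, so we assume that $D=D^\circ$.

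Suppose that~\eqref{g1} and~\eqref{g2} hold. The feasible sets of $D_{\btu1}$ are the infeasible border sets of $\F$. By Lemma~\ref{l.free}, no two of them are neighbours, so by Lemma~\ref{l.odd} they lie in one parity class $\Pi'$. The feasible border sets therefore lie in the other class $\Pi$. Put $\A=\F\cap\Pi$ and $\B=\Pi'-\F$. Both are non-empty, and $\F=\A\cup(\Pi'-\B)$. A member of $\Pi'-\B$ is feasible and is not a border set, so all its neighbours are in $\A$. This is the required condition on neighbours.

To see that $\A$ is an exchange family, let $Z\notin\A$ be a border set of $\A$, so that $Z\in\Pi'$. If $Z\in\F$, then $\partial_\A(Z)=E$ and $K_\A(Z)=\{Z\}$. If $Z\notin\F$, then $\partial_\A(Z)=\partial_\F(Z)$, so $K_\A(Z)=K_\F(Z)$ misses $\F$. In either case $K_\A(Z)$ misses $\A$, and Lemma~\ref{l.cube} applies. Interchanging $\F$ with its complement, and $\Pi$ with $\Pi'$, deals with $\B$. Thus~\eqref{g3} holds.

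Now suppose that~\eqref{g3} holds, and let $Z$ be a feasible border set of $\F$. All neighbours of a member of $\Pi'-\B$ lie in $\A$, so $Z\in\A$. Hence $\partial_\F(Z)=\partial_\B(Z)$, and $K_\F(Z)$ misses $\B$ by Lemma~\ref{l.cube}. If $K_\F(Z)$ contained some $Y\in\Pi-\A$, then $Y\neq Z$, so $Y$ would have a neighbour in $K_\F(Z)$. That neighbour would lie in $\B$, which is impossible. Hence $K_\F(Z)\subseteq\F$, and Lemma~\ref{l.cube} gives~\eqref{g2}.
\end{proof}

\begin{remark}
The last paragraph does not use that $\F$ is an exchange family, and the roles of $\A$ and $\B$ in it can be interchanged. So every pair $(\A,\B)$ as in~\eqref{g3} defines a delta-matroid whose $1$-toggle is a delta-matroid. The even delta-matroids, treated in~\cite{CMNR}, are the case $\B=\Pi'$.
\end{remark}

\subsection{Toggles of strong delta-matroids}\label{s4.4}

When $D$ is strong, $\Pi'-\B$ is an exchange family as well as $\B$. This leads us to classify the ways of cutting a parity class into two delta-matroids.

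\begin{theorem}\label{t.half}
Suppose that a parity class $\Omega$ of $E$ is partitioned into non-empty exchange families $\cP$ and $\B$. Then there are a partition of $E$ into $m$ blocks, a set $T\subseteq E$ and an integer $s$ with $0<s<m$, such that $h(X\btu T)\not\equiv s\pmod 2$ for all $X\in\Omega$, and
\[\cP=\{X\in\Omega\mid h(X\btu T)<s\}.\]
\end{theorem}
\begin{proof}
Regard $\cP$ and $\B$ as colours. Write $i\sim j$ if $i=j$, or if $X$ and $X\btu\{i,j\}$ have the same colour for every $X\in\Omega$. This is an equivalence relation, and we take its classes as the blocks. The colour of $X$ depends only on $\pi(X)$.

Let $R$ contain one element of each block. Every $X\in\Omega$ has the same image under $\pi$ as a unique member of $\Omega\cap2^R$. So $\cP\cap2^R$ and $\B\cap2^R$ are non-empty exchange families, no two elements of $R$ are equivalent for the restricted colouring, and the theorem for $R$ with singleton blocks implies the theorem for $E$. We may therefore assume that all the blocks are singletons.

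\begin{sublemma}\label{sub1}
There are no $X\in\Omega$ and distinct $i,j,l\in E$ such that $X$ and $X\btu\{i,l\}$ have one colour, while $X\btu\{j,l\}$ and $X\btu\{i,j\}$ have the other.
\end{sublemma}

Suppose otherwise. The map $Y\mapsto Y-l$ is a bijection from $\Omega$ to $2^{E-l}$. It gives a colouring of $2^{E-l}$ whose classes are projections of $\cP$ and $\B$, and so are exchange families. Put $X'=X-l$. Then $X'$ and $X'\btu i$ have one colour, while $X'\btu j$ and $X'\btu\{i,j\}$ have the other. By Lemma~\ref{l.free}, $i$ is free in the new colouring. This means that $i\sim l$, a contradiction. So~\ref{sub1} holds.

For $Z\notin\Omega$, let $p(Z)=\{e\mid Z\btu e\in\cP\}$.

\begin{sublemma}\label{sub2}
If $Z\notin\Omega$, $i\in p(Z)$ and $j\notin p(Z)$, then $p(Z\btu\{i,j\})=p(Z)\btu\{i,j\}$.
\end{sublemma}

Put $Z'=Z\btu\{i,j\}$. We have $Z'\btu i=Z\btu j\in\B$ and $Z'\btu j=Z\btu i\in\cP$. For any other element $l$, put $X=Z\btu l$. Then
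\[X\btu\{i,l\}\in\cP,\qquad X\btu\{j,l\}\in\B,\qquad X\btu\{i,j\}=Z'\btu l.\]
If $X$ and $Z'\btu l$ had different colours, this would contradict~\ref{sub1}, with $i$ and $j$ interchanged if $X\in\B$. So~\ref{sub2} holds.

Any two members of $\Omega$ are linked by a sequence of changes of two elements. Hence some $Z\notin\Omega$ has neighbours of both colours. Let $s=|p(Z)|$, so that $0<s<|E|$, and let $T=Z\btu p(Z)$. After twisting by $T$, we have $p(Z)=Z$, and $\Omega$ consists of the sets whose size is not congruent to $s$ modulo $2$. Repeated use of~\ref{sub2} shows that $p(W)=W$ for every set $W$ of size $s$. For such a set, $K_\B(W)$ consists of the subsets of $W$, and $K_\cP(W)$ of its supersets. By Lemma~\ref{l.cube}, no set of size less than $s$ is in $\B$, and no set of size greater than $s$ is in $\cP$. The result follows.
\end{proof}

\begin{theorem}\label{t.strong1}
Let $D$ be a strong delta-matroid with $\mu(D)\geq1$. Then $D_{\btu1}$ is a delta-matroid if and only if $D^\circ$ is even or
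\begin{equation}\label{e.ball}
\F(D)=\{X\mid h(X\btu T)\leq s\}
\end{equation}
for some partition of $E^\circ$ into $m$ blocks, some $T\subseteq E^\circ$ and some $s$ with $0<s<m$.
\end{theorem}
\begin{proof}
If $D^\circ$ is even, apply Theorem~\ref{t.toggle} with $\B=\Pi'$. If~\eqref{e.ball} holds, then, by Lemma~\ref{l.infl}, $D_{\btu1}$ is a twist of an inflation of $U_{s+1,m}$, and is a delta-matroid.

Conversely, suppose that $D_{\btu1}$ is a delta-matroid and $D^\circ$ is odd. We work in $D^\circ$, which is strong. Take $\A$ and $\B$ as in Theorem~\ref{t.toggle}, and let $\cP=\Pi'-\B$. This family is non-empty because $D^\circ$ is odd, and it is an exchange family by Lemma~\ref{l.strong}\eqref{st1}. Apply Theorem~\ref{t.half} to $\Pi'$, and twist so that $T=\emptyset$. Since $h(X)\equiv|X|\pmod2$, we have
\[\Pi=\{X\mid h(X)\equiv s\ (\mathrm{mod}\ 2)\}\quad\text{and}\quad\cP=\{X\in\Pi'\mid h(X)<s\}.\]
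Every neighbour of a member of $\cP$ is in $\A$ by Theorem~\ref{t.toggle}, and every member of $\A$ has a neighbour in $\cP$ by Lemma~\ref{l.strong}\eqref{st2}.

Let $X\in\Pi$. If $h(X)>s$, then $X$ has no neighbour in $\cP$. If $1\leq h(X)\leq s$, then $X$ has a neighbour at which $h$ is smaller, and this lies in $\cP$. If $h(X)=0$, then $s\geq2$, and every neighbour of $X$ lies in $\cP$. Hence $\A=\{X\in\Pi\mid h(X)\leq s\}$, and~\eqref{e.ball} follows.
\end{proof}

For the higher toggles, the even alternative disappears.

\begin{theorem}\label{t.strongn}
Let $D$ be a strong delta-matroid, and let $2\leq n\leq\mu=\mu(D)$. The following are equivalent.
\begin{enumerate}
\item\label{n1} $D_{\btu n}$ is a delta-matroid.
\item\label{n2} There are a block system and a set $T$ such that
\begin{equation}\label{e.peak}
d(X)=\mu-h(X\btu T)
\end{equation}
whenever either side of this equation is at least $n$.
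\item\label{n3} $D_{\btu n}$ is a twist of an inflation of a uniform matroid.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly~\eqref{n2} implies~\eqref{n3}, which implies~\eqref{n1} by Lemma~\ref{l.infl}. Suppose that~\eqref{n1} holds. The spread $N=D_{\leq n-1}$ is strong, and its $1$-toggle is a delta-matroid. As $N$ has an infeasible set, some element $e$ is not free in $N$. For $F\in\F(D)$, both $F$ and $F\btu e$ are feasible in $N$, because $n\geq2$. So $N^\circ$ is odd, and Theorem~\ref{t.strong1} gives
\[\F(N)=\{X\mid h(X\btu T')\leq s\}\]
for a block system with $m>s$ blocks and a set $T'$.

Obtain $T$ from $T'$ by changing one element in each block, and let $t=m-s-1\geq0$. Then $h(X\btu T)=m-h(X\btu T')$, so $d(X)\geq n$ if and only if $h(X\btu T)\leq t$. For these sets $X$, Lemma~\ref{l.infl}\eqref{in1} gives
\[d(X)-(n-1)=d_N(X)=t+1-h(X\btu T).\]
The right-hand side is largest at $X=T$, so $\mu=n+t$, and~\eqref{n2} follows.
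\end{proof}

\subsection{Returning to ribbon graphs}\label{s4.5}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Theorem~\ref{t.known} and Lemma~\ref{l.strong}, $D(G)$ is strong.

By Equation~\eqref{e.pd} and Lemma~\ref{l.small}, a set $Z$ is a $j$-corner of $D(G)$ if and only if $G^Z$ has $k(G)+j$ vertices and two interlaced non-orientable loops. So Item~\ref{m1} follows from Theorem~\ref{t.union}.

For Item~\ref{m2} we use Theorem~\ref{t.strong1}. Since $D(G)^\circ$ is even exactly when $G^\circ$ is orientable, it remains to match~\eqref{e.ball} with (2b). Suppose that~\eqref{e.ball} holds, and let $H=(G^\circ)^T$. The empty set and all singletons are feasible in $D(H)$, so each component of $H$ is a bouquet of non-orientable loops. A pair of loops is then feasible exactly when they are not interlaced. If $s\geq2$, then $C(H)=I$ and every set is feasible, contrary to $\mu(G)\geq1$. So $s=1$, and two loops are interlaced exactly when they lie in different blocks. The interlace graph is therefore complete multipartite, and it is connected because $m\geq2$. As $H$ has no isolated vertices, it is a bouquet.

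Conversely, let $H$ be a bouquet as in (2b), and take the $m$ parts of its interlace graph as blocks. By Lemma~\ref{l.infl}\eqref{in3}, $D(H)$ is the inflation of $D(J)$, where $J$ is the all-ones matrix. Its feasible sets are thus those with $h(X)\leq1$. Since $\mu(G)\geq1$, we have $m\geq2$, and~\eqref{e.ball} holds.

The first assertion of Item~\ref{m3} is part of Theorem~\ref{t.strongn}, and a partial dual $H$ with the stated property exhibits $D_n(G)$ as a twist of an inflation of a uniform matroid. Suppose that $D_n(G)$ is a delta-matroid. Take the blocks and the set $T$ from Theorem~\ref{t.strongn}\eqref{n2}, and let $H=G^T$. Writing $d_H$ for the distance function of $D(H)$, we have
\begin{equation}\label{e.peakH}
d_H(A)=\mu-h(A)\quad\text{whenever either side is at least $n$.}
\end{equation}
In particular, $r(H)=d_H(\emptyset)=\mu$. Moreover $f_H(A)\leq v(H)$ for all $A$, with equality if and only if $h(A)=0$. Applying Lemma~\ref{l.small} to single edges shows that the edges lying in blocks are the non-loop edges. Applying it to pairs shows that the blocks are the bundles. So $h=h_H$, and~\eqref{e.peakH} gives the required description of $\F_n(H)$.
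\end{proof}

\section{Structure, minors and complexity}\label{s5}

\subsection{Consequences of rigidity}

If the exchange axiom holds at one level beyond the first, then it holds at every later level.

\begin{corollary}
Let $G$ be a ribbon graph, and suppose that $D_n(G)$ is a delta-matroid for some $n\geq2$. Then $D_S(G)$ is a delta-matroid for every non-empty $S\subseteq\{n,\ldots,\mu(G)\}$ with no two consecutive gaps.
\end{corollary}
\begin{proof}
Condition~\eqref{n2} of Theorem~\ref{t.strongn} persists when $n$ is increased. If $d(Z)=d(Z\btu a)=d(Z\btu b)\geq n$, then~\eqref{e.peak} shows that $a$ and $b$ lie in no block, and hence that $d(Z\btu\{a,b\})=d(Z)$. So there is no $j$-corner with $j\geq n$, and Theorem~\ref{t.union} applies.
\end{proof}

When $n$ is small compared with $\mu(G)$, the ribbon graph is close to a forest. The \emph{skeleton} of a ribbon graph is obtained by deleting its loops and all but one edge from each bundle.

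\begin{corollary}
Suppose that $n\geq2$, that $\mu(G)\geq3n-1$, and that $D_n(G)$ is a delta-matroid. Then $G$ has a partial dual of rank $\mu(G)$ whose skeleton has at most one cycle.
\end{corollary}
\begin{proof}
Take $H$ as in~\eqref{e.peakH}. If $A$ is the edge set of a cycle of length $c$ in its skeleton, then $h(A)=c$ and $d_H(A)\geq\mu-c+1$. The two sides of~\eqref{e.peakH} differ, so $d_H(A)\leq n-1$ and $c\geq\mu-n+2$.

Suppose that there are two cycles, and add two further edges to a maximal spanning forest of the skeleton. The result has $\mu+2$ edges. Its cycle space has three non-zero members, and each edge lies in at most two of them. Hence $3(\mu-n+2)\leq2(\mu+2)$, that is, $\mu\leq3n-2$.
\end{proof}

For orientable ribbon graphs, the first single level not covered by~\cite{CMNR} is $n=2$. Here the answer can be read from any spanning quasi-tree. A vertex of a graph is \emph{dominating} if it is adjacent to every other vertex.

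\begin{theorem}
Let $G$ be an orientable ribbon graph, let $Q$ be the edge set of a spanning quasi-tree, and let $\Gamma$ be the interlace graph of $G^Q$. Then $D_2(G)$ is a delta-matroid if and only if deleting the dominating vertices of $\Gamma$ leaves a disjoint union of at least two non-empty complete graphs.
\end{theorem}
\begin{proof}
Suppose that $D_2(G)$ is a delta-matroid. Then $\mu\geq2$, and we take the $m$ blocks and the set $T$ from Theorem~\ref{t.strongn}. As $D(G)$ is even, $d(X)\equiv\mu+|X\btu T|\pmod2$ for all $X$. An element $e$ in no block would have $d(T\btu e)=\mu$, so the blocks cover $E$, and~\eqref{e.peak} holds modulo $2$ for all $X$. Also, $d(X)\leq1$ exactly when $h(X\btu T)\geq\mu-1$. Hence $X$ is feasible exactly when $h(X\btu T)\in\{\mu,\mu+2,\ldots\}$. Changing one element of $T$ in each block, we find that $D(G)$ has a twist with feasible sets
\[\mathcal G=\{X\mid h(X)\in\{t,t-2,\ldots\}\},\quad\text{where }0\leq t=m-\mu\leq m-2.\]

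If $t\geq2$, choose $Y$ with $h(Y)=t-2$. Then $Y$ and all sets at distance two from it lie in $\mathcal G$. So the corresponding partial dual of $G$ has only orientable loops, and its interlace graph is complete. By Lemma~\ref{l.infl}\eqref{in3}, with one block and $C=(0)$, all sets of even size are feasible in that partial dual. This contradicts $\mu\geq2$, so $t\leq1$.

Now let $Y\in\mathcal G$ correspond to $Q$. Distinct elements $e$ and $e'$ are adjacent in $\Gamma$ exactly when $Y\btu\{e,e'\}\in\mathcal G$. If $t=0$, this says that they lie in the same block. If $t=1$, it says that they lie in the same block, or that one of them lies in the block indexed by $\pi(Y)$. As $m\geq t+2$, the graph $\Gamma$ has the stated form.

Conversely, take as blocks the vertex sets of the complete graphs, together with the set of dominating vertices if it is non-empty. By Lemma~\ref{l.infl}\eqref{in3}, $D(G^Q)$ is the inflation of $D(C)$, where $C$ is either a zero matrix of order $m\geq2$ or the adjacency matrix of a star with $m\geq3$ vertices. So $D(C)$ is $U_{0,m}$ or a twist of $U_{1,m}$, and its $2$-toggle is $U_{2,m}$ or a twist of $U_{3,m}$. The first two parts of Lemma~\ref{l.infl} complete the proof.
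\end{proof}

\subsection{Excluded minors}

Recall that an exchange family may be empty. The next theorem shows that, for each $n$, the ribbon graphs for which $\F_n(G)$ is an exchange family form a minor-closed class with finitely many excluded minors.

\begin{theorem}
Let $n\geq1$ and let $G$ be a ribbon graph. Then $\F_n(G)$ is an exchange family if and only if $\F_n(H)$ is an exchange family for every minor $H$ of $G$ with at most $n(n+2)$ edges.
\end{theorem}
\begin{proof}
By Theorem~\ref{t.known}, the delta-matroids of the minors of $G$ are the minors of $D(G)$. By Lemma~\ref{l.minor}, the families $\F_n(H)$ therefore correspond to the intersections of $\cL_n=\F_n(G)$ with the cubes that contain a feasible set of $D(G)$. This proves necessity.

Suppose that $\cL_n$ is not an exchange family. By Lemmas~\ref{l.cube} and~\ref{l.descent}, there are a set $Z$ with $d(Z)=n-1$, an element $u$ with $Z\btu u\in\cL_n$, and a set $Y\in\cL_n\cap K_{\cL_n}(Z)$. Choose $Y$ so that $R=Z\btu Y$ is minimal. Every $W\neq Y$ in $[Z;R]$ has $d(W)<n$, since otherwise the smaller cube $[Z;Z\btu W]$ would meet $\cL_n$.

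It follows that $f_{G^Y}(X)<v(G^Y)$ for every non-empty $X\subseteq R$. By Lemma~\ref{l.small}, $R$ contains no loop of $G^Y$ and at most one edge from each bundle. Since $r(G^Y)=n$, at most $\binom{n+1}{2}$ pairs of vertices lie in a common component of $G^Y$. Hence $|R|\leq n(n+1)$.

Take a feasible set $F$ with $|Z\btu F|=n-1$, and let $R'=R\cup u\cup(Z\btu F)$. The cube $[Z;R']$ contains $F$, so it corresponds to a minor $H$ with $|R'|\leq n(n+2)$ edges. It also contains $Z$, $Z\btu u$ and $Y$, so $\F_n(H)$ is not an exchange family, by Lemma~\ref{l.cube}.
\end{proof}

\begin{remark}
No such bound holds for general delta-matroids, even when $n=1$. If $|E|\geq3$, the subsets other than $\emptyset$ and $E$ form a delta-matroid. The feasible sets of its $1$-toggle are $\emptyset$ and $E$. They do not form an exchange family, but every smaller cube contains at most one of them.
\end{remark}

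\subsection{Complexity}

The condition for $n=1$ can be tested in polynomial time. Indeed, in case (2b) of Theorem~\ref{t.main}, every feasible set is equal to, or a neighbour of, a set $X$ with $h(X\btu T)=0$. So it is enough to take one spanning quasi-tree of $G^\circ$ and to examine the partial duals at its edge set and at the neighbours of that set. We finish by showing that, unless $\mathrm{P}=\mathrm{NP}$, no condition that covers all $n$ can be tested in polynomial time.

\begin{theorem}\label{t.hard}
Given a ribbon graph $G$ and an integer $n$, it is coNP-complete to decide whether $\F_n(G)$ is an exchange family. This remains so when $G$ is simple and orientable and $n=r(G)$, in which case the question is whether $D_n(G)$ is a delta-matroid.
\end{theorem}

Related problems, on products of symmetric groups and on decompositions into alternating cycles, were shown to be hard in~\cite{GJMP} and~\cite{Ca}. Here one solution is always present, and we need it to be hard to detect a second. A \emph{word} is a finite sequence of permutations, which we multiply from left to right. Call a word \emph{soluble} if the product of some non-empty subsequence is the identity.

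\begin{lemma}\label{l.word}
It is NP-hard to decide whether a word of distinct transpositions is soluble.
\end{lemma}
\begin{proof}
We reduce from Exact Cover~\cite{Ka}, which asks whether a non-empty set $U$ is partitioned by some of a given list $U_1,\ldots,U_t$ of non-empty subsets. Take disjoint cycles $\gamma_x$ of length $t+2$, one for each $x\in U$. Put $\sigma_0=\prod_{x\in U}\gamma_x^{-1}$ and $\sigma_i=\prod_{x\in U_i}\gamma_x$ for $1\leq i\leq t$. In the product of a subsequence of $(\sigma_0,\ldots,\sigma_t)$, the exponent of each $\gamma_x$ lies between $-1$ and $t$. So the product is the identity only when all these exponents are zero. Hence this word is soluble if and only if there is an exact cover.

A \emph{substitute} for a permutation $\sigma$ is a non-empty word $W$, acting on the old points and some new ones, such that the product of $W$ is $\sigma$, and no subsequence other than $W$ and the empty one has a product fixing all the new points. Replacing each term of a word by a substitute, with disjoint sets of new points, does not affect solubility. This is because the new points of one substitute are moved by no other terms, so a subsequence whose product is the identity uses all or none of each substitute. We make this replacement twice.

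First let $\sigma$ be any permutation other than the identity. Choose points $a_1,\ldots,a_q$, one from each non-trivial cycle of $\sigma$, and a new point $z$. Let $c=(z\,a_1\cdots a_q)$. Multiplication by $c^{-1}$ merges these cycles and the fixed point $z$, so $c^{-1}\sigma$ is a single cycle that moves $z$. Thus $(c,c^{-1}\sigma)$ is a substitute for $\sigma$ consisting of two cycles.

Next let $\sigma=(a_1\cdots a_q)$ be a cycle with $q\geq2$. Take new points $x_1,\ldots,x_q$, read subscripts modulo $q$, and let $W$ consist of the following three rows in order:
\begin{gather*}
(x_{q-1}\,x_q),\ (x_{q-2}\,x_{q-1}),\ \ldots,\ (x_1\,x_2);\\
(x_2\,a_1),\ (x_3\,a_2),\ \ldots,\ (x_1\,a_q);\\
(a_1\,x_1),\ (a_2\,x_2),\ \ldots,\ (a_q\,x_q).
\end{gather*}
The rows successively send $x_i\mapsto x_{i+1}\mapsto a_i\mapsto x_i$ and $a_i\mapsto a_i\mapsto x_{i+1}\mapsto a_{i+1}$. So the product of $W$ is $\sigma$.

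Let $W'$ be a non-empty subsequence whose product fixes every $x_i$, and call $i$ \emph{active} if some term of $W'$ moves $x_i$. Some index is active. View the transpositions as edges, so that the first row is a path and the other rows are matchings. If $i$ is active, then the successive images of $x_i$ under $W'$ trace a non-empty closed trail whose edges occur in the order of $W$. This trail cannot stay in the path, and it uses at most one edge of each matching. It must therefore end with $(x_{i+1}\,a_i)$ and $(a_i\,x_i)$, having first followed the path from $x_i$ to $x_{i+1}$. So $W'$ contains all these terms, and $i+1$ is active. It follows that every index is active and $W'=W$. Thus $W$ is a substitute.

The word obtained after both replacements has polynomial size. Its terms are distinct transpositions, since those of each $W$ are distinct and each moves a new point of that $W$.
\end{proof}

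\begin{proof}[Proof of Theorem~\ref{t.hard}]
Boundary components can be counted in polynomial time, so a triple $(X,Y,u)$ that violates the axiom can be verified in polynomial time. Hence the problem is in coNP.

For hardness we use the standard encoding of a product of transpositions by an embedded graph. Given a word of distinct transpositions, form the simple graph whose vertices are the points and whose edges are the terms. Make it an orientable ribbon graph $G$ by placing the edges around each vertex in the order in which they occur in the word.

For $A\subseteq E(G)$, let $\tau_A$ be the product of the corresponding subsequence. At each non-isolated vertex of $(V,A)$, mark the corner between the last edge and the first. The boundary walk from the marked corner at $a$ follows edges in increasing order, namely those that successively move the point $a$, and the next marked corner that it meets is the one at the image of $a$ under $\tau_A$. Every boundary component surrounds an isolated vertex or meets a marked corner, because edges cannot increase indefinitely. So $f(A)$ is the number of cycles of $\tau_A$, including fixed points.

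Let $n=r(G)$. Then $\F_n(G)$ consists of the sets $A$ for which $\tau_A$ is the identity. It contains $\emptyset$, but no set of size one or two, as the transpositions are distinct. If it has no other member, then $D_n(G)$ is a delta-matroid. If it has a non-empty member $Y$, then the axiom fails for $\emptyset$ and $Y$. So $D_n(G)$ is a delta-matroid if and only if the word is not soluble, and Lemma~\ref{l.word} completes the proof.
\end{proof}

\end{document}
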